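\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\leg}{leg}

\title{The classification of trivial source Specht modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the Specht modules of symmetric groups that have trivial source. For every prime $p$, we give a recursive condition on the abacus of a partition which decides whether its Specht module is a $p$-permutation module. In characteristic $3$ only the simple Specht modules have this property, whereas for $p\geq 5$ there are non-simple examples of every positive $p$-weight. In characteristic $2$ we decompose the $2$-permutation Specht modules other than $S^{(2,2)}$ into Young modules and list the indecomposable ones.
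\end{abstract}

\maketitle
\noindent\textbf{Keywords.} Specht module; Trivial source module; Brauer construction; Abacus.\ \ \textbf{MSC.} 20C30, 20C20

\section{Introduction}

Fix an algebraically closed field $\F$ of characteristic $p>0$. For a finite group $G$, the direct summands of permutation $\F G$-modules are called $p$-permutation modules, and the indecomposable ones are the trivial source modules. They lift to characteristic zero and are controlled by $p$-local subgroups, but it can be hard to decide whether a given module is one of them. We settle this question for the Specht modules $S^\lambda$ of the symmetric groups $\sym{n}$.

Simple Specht modules are known to have trivial source; for odd $p$ this is a theorem of Hemmer \cite{Hemmer}. The problem of finding the other examples was taken up by Hudson \cite{Hudson}, who treated $p$-weight $1$ for $p>3$ and the groups $\sym{2p}$ and $\sym{2p+1}$ for odd $p$. Jiang \cite{Jiang} solved it for hook partitions, for two-part partitions when $p>2$, and for partitions of $2$-weight $2$ when $p=2$. In characteristic $2$, Donkin and Geranios \cite{DG} wrote several families of Specht modules as direct sums of Young modules. Our classification places no restriction on the prime, the shape or the weight.

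To state it, we use the abacus. The integers $\lambda_i-i$ $(i\geq1)$ are the \emph{beads} of a partition $\lambda$, the other integers are its \emph{gaps}, and the residue classes modulo $p$ are the \emph{runners}. For a runner $t$, let $g_t$ be its least gap and $b_t$ its greatest bead. Let $\lambda^{(t)}$ be the component of the $p$-quotient on $t$: its $i$th part is the number of gaps on $t$ smaller than the $i$th greatest bead on $t$. The runner $t$ is \emph{active} if $g_t<b_t$, that is, if $\lambda^{(t)}\neq\varnothing$.

We call $\lambda$ \emph{separated} if there are no distinct runners $s,t$ with $g_s<b_t$ and $g_t<b_s$. (For $p=2$ these are the $2$-quotient separated partitions of James and Mathas \cite{JM}.) In a separated partition, all rim $p$-hooks on a given active runner have the same leg length, which we call the \emph{level} of the runner. We make two further definitions.
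\begin{itemize}
\item Let $0\leq\ell<p$. By recursion on size, $\lambda$ is \emph{$\ell$-pure} if it is a $p$-core, or if it is separated, has exactly one active runner $t$, this runner has level $\ell$, and $\lambda^{(t)}$ is $\ell$-pure.
\item A separated partition $\lambda$ is \emph{admissible} if, for each active runner $t$, of level $\ell$ say, $\lambda^{(t)}$ is $\ell$-pure and, when $p>2$, $\ell$ is even.
\end{itemize}

\begin{thmx}\label{T;A}
The Specht module $S^\lambda$ is a $p$-permutation module if and only if $\lambda$ is admissible, or $p=2$ and $\lambda=(2,2)$. In particular, for $p>2$, $S^\lambda$ is a trivial source module if and only if $\lambda$ is admissible.
\end{thmx}

\begin{thmx}\label{T;B}
If $p=3$, then $S^\lambda$ is a trivial source module if and only if it is simple. If $p\geq5$ and $w\geq1$, then $S^{(wp-2,\,p-2,\,1,\,1)}$ is a non-simple trivial source module of $p$-weight $w$.
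\end{thmx}

For $p=2$ a Specht module may decompose, so more must be said. Let $\delta_k=(k,k-1,\ldots,1)$ for $k\geq0$. If $\alpha$ and $\beta$ are partitions having at most $k+1$ parts between them, let $\lambda(k;\alpha,\beta)$ be the partition whose diagram is the union of the diagrams of $\delta_k+2\alpha$ and $(\delta_k+2\beta)'$. Write $Y^\tau$ for the Young module labelled by $\tau$.

\begin{thmx}\label{T;C}
Let $p=2$. The admissible partitions are the partitions $\lambda=\lambda(k;\alpha,\beta)$ with $\alpha$ and $\beta$ both $0$-pure. For such $\lambda$, put $w=|\alpha|+|\beta|$. There are integers $m_\tau\geq 0$ such that
\[
(S^\alpha\boxtimes S^\beta){\uparrow^{\sym{w}}}\cong\bigoplus_{\tau\vdash w}m_\tau Y^\tau
\qquad\text{and}\qquad
S^\lambda\cong\bigoplus_{\tau\vdash w}m_\tau Y^{\delta_k+2\tau}.
\]
Moreover, $S^\lambda$ is a trivial source module if and only if, up to interchanging $\alpha$ and $\beta$, we are in one of the following cases:
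\begin{enumerate}
\item[\rm(i)] $\beta=\varnothing$;
\item[\rm(ii)] $\alpha=(a)$ and $\beta=(b)$, where $a\geq b\geq1$ and $a\equiv b\pmod{2^L}$ for the integer $L$ with $2^{L-1}\leq b<2^L$;
\item[\rm(iii)] $\beta=(1)$, and $\alpha_i-\alpha_{i+1}$ is odd whenever $\alpha_i>0$.
\end{enumerate}
\end{thmx}

For example, let $p=5$. The partition $(6,4,4,1,1)$ is separated and has one active runner, with level $2$ and component $(2)$. So it labels a trivial source module. For $p=2$, the choice $k=2$, $\alpha=(2,1)$, $\beta=(1)$ gives $S^{(6,3,1,1)}\cong Y^{(6,3,2)}$. The case $\alpha=\beta=(1)$ of Theorem \ref{T;C} gives the non-simple modules of weight $2$ in \cite{Jiang}. The decompositions in \cite{DG} include those in which $\alpha$ and $\beta$ have one part, and for hooks condition (ii) is Murphy's indecomposability criterion \cite{Murphy}. For the complex Hecke algebra at $q=-1$, the Specht modules of separated partitions were decomposed in \cite{BBS}.

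Our method is to coresolve $S^\lambda$ by Young modules and to locate the cohomology of the Brauer constructions of this complex. For a pure partition, tensoring with the cochain complex of a representation sphere moves all this cohomology to degree zero, and the complex then splits. For the converse, the main obstruction is a version of Borel's formula for actions of $C_p\times C_p$ on spheres.

Section 2 contains the background and some reductions. Section 3 concerns complexes of permutation modules, and Section 4 computes the Brauer constructions we need. Separated partitions are treated in Section 5. Theorems \ref{T;A} and \ref{T;B} are proved in Section 6, and Theorem \ref{T;C} in Section 7.

\section{Notation and Preliminaries}

Modules are finitely generated. We write $\uparrow$, $\downarrow$ and $\boxtimes$ for induction, restriction and the outer tensor product. The notation $N\mid M$ means that $N$ is a direct summand of $M$, and $[M:N]$ is the multiplicity of an indecomposable $N$ as a summand. Complexes are bounded cochain complexes, and $D[m]^j=D^{j+m}$. A complex is \emph{concentrated in degree $d$} if its cohomology vanishes in all other degrees.

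\subsection{$p$-permutation modules and Brauer constructions}
A module is a $p$-permutation module exactly when its restriction to a Sylow $p$-subgroup is a permutation module. We include the zero module. The property passes to summands, duals, tensor products, restrictions and induced modules. For a module defined over $\F_p$, it can be tested over $\F_p$.

For a $p$-subgroup $Q$ of $G$, the Brauer construction
\[
M(Q)=M^Q\Big/\sum_{Q'<Q}\Tr_{Q'}^Q(M^{Q'})
\]
is an additive functor from $\F G$-modules to $\F[N_G(Q)/Q]$-modules. If $Q$ permutes a basis of $M$, the fixed basis elements give a basis of $M(Q)$. On $p$-permutation modules this functor commutes with duals and tensor products, takes $p$-permutation values, and satisfies $M(Q')(Q/Q')\cong M(Q)$ for $Q'\trianglelefteq Q$. If $M$ is a $p$-permutation module and $Y$ is a trivial source module with vertex $Q$, then
\begin{equation}\label{E;Broue}
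[M:Y]=[M(Q):Y(Q)].
\end{equation}
See \cite{Broue} for these facts.

Let $R=\Z_p[\zeta]$, where $\zeta$ is a primitive $p$th root of unity. The reduction of an $RG$-lattice $L$ is the $\F_pG$-module $L/(1-\zeta)L$. We call $L$ \emph{monomial} if it is a direct sum of $R$-sublattices of rank one which are permuted by $G$.

\begin{thm}[{\cite[Theorem 3]{Weiss}}]\label{T;Weiss}
Let $P$ be a finite $p$-group. An $RP$-lattice whose reduction is a permutation module is monomial.
\end{thm}

\subsection{Combinatorics}
We refer to \cite[\S2.7]{JK} for the abacus. A rim $p$-hook, or simply a $p$-hook, corresponds to a gap $x$ such that $x+p$ is a bead. Its leg length is the number of beads strictly between $x$ and $x+p$, and it is removed by moving the bead from $x+p$ to $x$. None of our definitions is affected by translating all the beads by the same integer. Up to such a translation, deleting the first row of $\lambda$ turns the greatest bead into a gap, and deleting the first column turns the least gap into a bead. Conjugation reverses the order of the integers and exchanges beads with gaps. It therefore preserves separatedness, conjugates the components of the quotient, and changes level $\ell$ to level $p-1-\ell$.

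Say that distinct runners $s,t$ \emph{overlap} if $g_s<b_t$ and $g_t<b_s$. We always have $g_t\leq b_t+p$, with equality exactly when $t$ is inactive. For an active runner $t$, let $\lambda\langle t\rangle$ be obtained from $\lambda$ by removing $p$-hooks on the other runners for as long as possible.

\begin{lem}\label{L;abacus}
Let $\lambda$ be a partition with $p$-core $\rho$.
\begin{enumerate}
\item[\rm(i)] If $\lambda$ is separated, then levels are well defined, and distinct active runners have distinct levels.
\item[\rm(ii)] If $\lambda$ is separated, then so is each $\lambda\langle t\rangle$, and $t$ has the same level in both. The skew diagram $\lambda/\rho$ is the union of the diagrams $\lambda\langle t\rangle/\rho$, no two of which share a row or a column.
\item[\rm(iii)] Suppose that $t$ is the only active runner and $b_t=g_t+mp$. Let $\ell_k$ be the number of beads strictly between $g_t+(k-1)p$ and $g_t+kp$. Then $\ell_1\geq\cdots\geq\ell_m$, and $\lambda$ is separated if and only if $\ell_1=\ell_m$.
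\end{enumerate}
\end{lem}

\begin{proof}
Let $\lambda$ be separated and $t$ active. Each runner $s\neq t$ satisfies $g_s>b_t$ or $b_s<g_t$. So every $p$-hook on $t$ has leg length $|\{s\neq t:g_s>b_t\}|$. If $s$ is active and $g_s>b_t$, the set belonging to $s$ is properly contained in the set belonging to $t$. This proves (i).

Removing $p$-hooks on $s$ can only increase $g_s$ and decrease $b_s$, which gives the first assertion of (ii). The intervals $[g_t,b_t]$ of the active runners are disjoint. Beads and gaps are the vertical and horizontal steps of the boundary of the diagram, and removing $p$-hooks on $t$ only rearranges the steps in $[g_t,b_t]$. This gives the second assertion.

In (iii), each inactive runner $s$ contributes a non-increasing sequence of ones and zeros to $(\ell_1,\ldots,\ell_m)$. This sequence is non-constant exactly when $s$ overlaps $t$. Two inactive runners never overlap.
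\end{proof}

For $p=2$, a hook partition of even size which is neither a row nor a column has $\ell_1=1$ and $\ell_m=0$. Such a partition is not separated.

\subsection{Modules of symmetric groups}
We use the notation $S^\lambda\subseteq M^\lambda$ of \cite{James}, write $\chi^\lambda$ for the ordinary character, and put $f^\lambda=\dim S^\lambda$. The module $S^\lambda$ is indecomposable if $p>2$ or if $\lambda$ is $p$-regular. By \cite[Theorem 3.1]{JP}, its restriction to $\sym{n-r}\times\sym{r}$ has a filtration with factors $S^{\lambda/\mu}\boxtimes S^\mu$, one for each $\mu\vdash r$ contained in $\lambda$. If a skew diagram is a union of pieces with no common row or column, its Specht module is induced from the outer tensor product of those of the pieces.

The next lemma is an integral variant of Jiang's observation that fixed-point functors preserve $p$-permutation modules \cite[Section 3]{Jiang}.

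\begin{lem}\label{L;fixed}
Let $L$ be an $R\sym{n}$-lattice whose reduction is a $p$-permutation module. The fixed points of $\sym{m}$ on $L$, and the coinvariants of $\sym{m}$ on $L$ modulo torsion, both reduce to $p$-permutation modules of $\sym{n-m}$.
\end{lem}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup. Then $L\mid L{\downarrow_P}{\uparrow^{\sym{n}}}$, and the latter lattice is monomial by Theorem \ref{T;Weiss}. Both constructions are additive, so we may assume that $L$ is monomial. In either construction, each $\sym{m}$-orbit of rank one summands contributes a lattice of rank at most one, and $\sym{n-m}$ permutes these contributions. So the result is monomial, and its reduction is a $p$-permutation module.
\end{proof}

\begin{lem}\label{L;closure}
If $S^\lambda$ is a $p$-permutation module, then so is $S^\mu$ whenever $\mu$ is obtained from $\lambda$ by
\begin{enumerate}
\item[\rm(i)] conjugation;
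\item[\rm(ii)] deleting the first row or the first column;
\item[\rm(iii)] adding all the addable nodes of a given residue.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds since $S^{\lambda'}\cong(S^\lambda\otimes\mathrm{sgn})^*$.

For (ii) it is now enough to treat the first row. Let $m=\lambda_1$, and let $\sym{m}$ act on a set $A$ of $m$ letters. Project $M^\lambda_R$ onto the span of the tabloids with first row $A$, which we identify with $M^\mu_R$. If each column of a tableau contains exactly one element of $A$, its polytabloid is sent to plus or minus the polytabloid obtained by deleting these elements. All other polytabloids are sent to zero. We obtain a surjection $S^\lambda_R\to S^\mu_R$ which is $\sym{m}$-invariant and $\sym{n-m}$-equivariant. By Pieri's rule, the $\sym{m}$-coinvariants of $S^\lambda_R$ have rank $f^\mu$. So $S^\mu_R$ is their torsion-free quotient, and Lemma \ref{L;fixed} applies.

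For (iii), let $k$ be the number of added nodes. The module $(S^\lambda\boxtimes S^{(k)}){\uparrow^{\sym{n+k}}}$ has a Specht filtration given by Pieri's rule \cite[17.14]{James}. Adjacent nodes have different residues, so $S^\mu$ is the only factor in its block. It is therefore a direct summand.
\end{proof}

Let $x$ be a gap and $y>x$ a bead. The \emph{truncation} of $\lambda$ to $[x,y]$ is obtained by making every integer below $x$ a bead and every integer above $y$ a gap. By Lemma \ref{L;closure} (ii), truncation preserves the $p$-permutation property.

\begin{lem}\label{L;even}
Let $p>2$ and let $S^\lambda$ be a $p$-permutation module. Then $\chi^\lambda(z)=\dim S^\lambda(\langle z\rangle)\geq0$ for every element $z$ of order $p$. Moreover, every $p$-hook of $\lambda$ has even leg length.
\end{lem}

\begin{proof}
A $\Z_p\langle z\rangle$-lattice is a direct sum of copies of the trivial lattice, the regular lattice and the augmentation ideal. The last of these reduces to an indecomposable module of dimension $p-1$, which is not a permutation module. So it does not occur in $S^\lambda_{\Z_p}$, and the first assertion follows.

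Truncate $\lambda$ to the interval $[x,x+p]$ of a $p$-hook of leg length $\ell$. The result has a single $p$-hook, so its character has sign $(-1)^\ell$ on a $p$-cycle by the Murnaghan--Nakayama rule. Hence $\ell$ is even.
\end{proof}

\subsection{Strict polynomial functors}
Let $\Pol_n$ be the category of strict polynomial functors of degree $n$ over $\F$. For $N\geq n$ it is equivalent to the module category of the Schur algebra $S(N,n)$, and its $\Ext$-groups agree with those of rational $\mathrm{GL}_N$-modules \cite[Section 3]{FS}. Write $I$ for the identity functor, $F^{(r)}$ for the $r$th Frobenius twist of $F$, and $\Delta(\lambda)$, $\nabla(\lambda)$ for the Weyl and Schur functors of highest weight $\lambda$. The symbols $\Gamma^\alpha$, $\Sym^\alpha$ and $\Lambda^\alpha$ denote tensor products of divided, symmetric and exterior powers. Put
\[
\E^j_\lambda(F)=\Ext^j(\Delta(\lambda),F).
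\]
We use the following known facts. For (P1) and (P2) see \cite{Green,Jantzen}.
\begin{enumerate}
\item[(P1)] The category $\Pol_n$ has finite global dimension. Its projective and injective objects are the summands of sums of the $\Gamma^\alpha$ and of the $\Sym^\alpha$ respectively. The functor $\Hom(-,I^{\otimes n})$ to $\F\sym{n}$-modules is exact. It sends $\Gamma^\alpha$ to $M^\alpha$, and the surjection $\Gamma^\lambda\to\Delta(\lambda)$ to the inclusion $S^\lambda\subseteq M^\lambda$.
\item[(P2)] The category $\Pol_n$ is a highest weight category for the dominance order. In particular, $\E^j_\lambda(\nabla(\mu))$ is $\F$ if $\lambda=\mu$ and $j=0$, and is zero otherwise. Also $\Ext^*(\Delta(\lambda),\Delta(\lambda))=\F$. Tensor products of functors with good filtrations have good filtrations.
\item[(P3)] As in any such category, an object $Y$ of $D^b(\Pol_n)$ is an iterated extension of the objects $\nabla(\mu)[-j]$, each taken $\dim\E^j_\mu(Y)$ times. It is also an iterated extension of the objects $\Delta(\mu)[j]$, each taken $\dim\Ext^j(Y,\nabla(\mu))$ times.
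\item[(P4)] There are equivalences $\Theta$ of the categories $D^b(\Pol_n)$ which commute with tensor products, send $\nabla(\mu)$ to $\Delta(\mu')$, and send $(\Sym^d)^{(1)}$ to a shift of $(\Lambda^d)^{(1)}$. See \cite[Section 2]{Ch1} and also \cite{Touze}.
\end{enumerate}

An exact linear functor $\Psi:\Pol_m\to\Pol_n$ has a left adjoint, and this adjoint preserves projectives. Applying it to a finite projective resolution of $\Delta(\lambda)$, we get an object $X$ of $D^b(\Pol_m)$ with
\begin{equation}\label{E;adjoint}
\E^*_\lambda(\Psi(F))\cong\Ext^*(X,F),\qquad\text{naturally in }F\in\Pol_m.
\end{equation}

\section{Complexes of permutation modules}

In this section $P$ is a finite $p$-group, and Brauer constructions of complexes are taken term by term. The idea of detecting split complexes by the Brauer construction is due to Bouc \cite{Bouc}. We prove the form that we need.

\begin{lem}\label{L;split}
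Let $D$ be a complex of permutation $\F P$-modules.
\begin{enumerate}
\item[\rm(i)] If $D(Q)$ is concentrated in degree $0$ for all $Q\leq P$, then $D$ is the direct sum of a contractible complex and a permutation module in degree $0$.
\item[\rm(ii)] If $D(Q)$ is concentrated in degree $0$ for all $Q\neq1$, then $D$ is the direct sum of a contractible complex and a complex whose terms in non-zero degrees are free.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $D$ has no non-zero contractible summand. Suppose that $D^j(Q)\neq0$ for some $j\neq0$ and some $Q$, with $Q\neq1$ in case (ii). Choose such a $Q$ of greatest order. After dualizing if necessary, we may assume that $j>0$ and $D^{j+1}(Q)=0$. Then $D^{j-1}(Q)\to D^j(Q)$ is surjective. By the choice of $Q$, the module $D^j$ has a summand $U=\F[P/Q]$.

Let $\epsilon:U\to\F$ be the augmentation. The composite $D^{j-1}\to U\to\F$ is non-zero on Brauer constructions at $Q$. So it is non-zero on some transitive summand $U'$ of $D^{j-1}$ with $U'(Q)\neq0$. The component $U'\to U$ of the differential is surjective, since $\ker\epsilon$ is the only maximal submodule of $U$. Also $\dim U'\leq\dim U$, since $U'(Q)\neq0$. This component is therefore an isomorphism, and it splits off a contractible summand of $D$. This contradiction proves both parts.
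\end{proof}

Let $W$ be a real representation of $P$. Its one-point compactification is a finite $P$-CW-complex. Let $K_W$ be the reduced cellular cochain complex over $\F$. This is a complex of permutation modules, and $K_W(Q)$ is the reduced cochain complex of the $Q$-fixed sphere. So $K_W(Q)$ has one-dimensional cohomology, lying in degree $\dim W^Q$. These complexes are examples of the endotrivial complexes studied in \cite{Miller}.

For a $p$-subgroup $Q$ of $\sym{n}$ with $o(Q)$ orbits on $\{1,\ldots,n\}$, put
\[
e(Q)=\frac{n-o(Q)}{p-1}.
\]

\begin{lem}\label{L;sphere}
Let $P\leq\sym{n}$ and $\ell\geq0$, with $\ell$ even if $p>2$. There is a complex $\Lc_\ell$ of permutation $\F P$-modules such that, for every $Q\leq P$, the cohomology of $\Lc_\ell(Q)$ is one-dimensional and lies in degree $-\ell e(Q)$.
\end{lem}

\begin{proof}
It suffices to find $W$ with $\dim W-\dim W^Q=\ell e(Q)$ for all $Q$, and to take $\Lc_\ell=K_W[\dim W]$. For $p=2$, use $\ell$ copies of $\mathbb{R}^n$.

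Let $p>2$. The field of values of a non-trivial irreducible character $\chi$ of $P$ contains a primitive $p$th root of unity, as one sees on a central element of order $p$ in $P/\ker\chi$. So the size of the Galois orbit of $\chi$ is divisible by $p-1$. The character of $\mathbb{C}^n$ is rational, so its non-trivial part is a sum of Galois orbits. Select a proportion $1/(p-1)$ of the members of each of these orbits, and let $V$ afford the sum of the selected characters. Galois conjugate representations have fixed spaces of equal dimension. Hence $\dim_{\mathbb{C}}V-\dim_{\mathbb{C}}V^Q=e(Q)$. Let $W$ be the real representation underlying $\ell/2$ copies of $V$.
\end{proof}

The next lemma is an analogue of Borel's formula \cite{Borel}.

\begin{lem}\label{L;Borel}
Let $E\cong C_p\times C_p$ and let $D$ be a complex of permutation $\F E$-modules. Suppose that $D(Q)$ is concentrated in degree $d_Q$ for each $Q\leq E$, that $D(E)$ is not acyclic, and that $M=H^{d_1}(D)$ is a permutation module. Then
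\[
\sum_{|Z|=p}d_Z=d_1+p\,d_E,
\]
where the sum runs over the $p+1$ subgroups of order $p$.
\end{lem}

\begin{proof}
Put $m=d_1+pd_E-\sum d_Z$. Replacing $D$ by $D\otimes D$ preserves the hypotheses and doubles each $d_Q$, so we may assume that these are even. Shifting $D$ changes neither $m$ nor $M$. Let $W$ be a plane on which $E$ acts by rotations with kernel $Z$. Tensoring with $K_W$ or its dual adds $2$ or $-2$ to both $d_1$ and $d_Z$, and fixes the other degrees. Again $m$ and $M$ are unchanged. We may thus assume that $d_Q=0$ for all $Q\neq1$, and then $d_1=m$.

By Lemma \ref{L;split} (ii), we may assume that $D^j$ is free for $j\neq0$. The stable module category is the quotient of the bounded derived category by the perfect complexes. In it we have $D^0\cong D\cong M[-m]$. As $D^0(E)\neq0$, the trivial module is a summand of $D^0$. So the Heller translate $\Omega^{-m}\F$ is a summand of $M$. It is thus an indecomposable permutation module of dimension prime to $p$, and hence trivial. The trivial $\F E$-module is not periodic, so $m=0$.
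\end{proof}

\section{Brauer constructions of coresolutions of Specht modules}

For $\lambda\vdash n$, choose a finite projective resolution $P_\bullet$ of $\Delta(\lambda)$ with $P_0=\Gamma^\lambda$, and put
\[
C^\lambda=\Hom(P_\bullet,I^{\otimes n}).
\]
By (P1), this is a complex of $p$-permutation $\F\sym{n}$-modules. It is concentrated in degree $0$, where its cohomology is $S^\lambda$. If a $p$-subgroup $Q$ of $\sym{n}$ has orbits of sizes $p^{r_1},\ldots,p^{r_k}$, put
\[
T_Q=I^{(r_1)}\otimes\cdots\otimes I^{(r_k)}.
\]
The normalizer of $Q$ permutes the orbits, and so acts on $T_Q$ by permuting the factors.

\begin{lem}\label{L;BrauerExt}
We have $H^j(C^\lambda(Q))\cong\E^j_\lambda(T_Q)$ as modules of $N_{\sym{n}}(Q)$.
\end{lem}

\begin{proof}
Fixed points, images of relative traces and quotients can all be formed in $\Pol_n$, and the exact functors $\Hom(P_j,-)$ commute with them. Hence $C^\lambda(Q)\cong\Hom(P_\bullet,I^{\otimes n}(Q))$.

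Let $V$ be a vector space. Send $v_1^{(r_1)}\otimes\cdots\otimes v_k^{(r_k)}$ to the class in $V^{\otimes n}(Q)$ of the tensor having $v_i$ at every place of the $i$th orbit. Given a basis of $V$, the basic tensors that are constant on orbits form a basis of $V^{\otimes n}(Q)$. Expanding the $v_i$ in this basis shows that our rule defines a linear isomorphism $T_Q(V)\to V^{\otimes n}(Q)$. It is natural in $V$ and commutes with the normalizer.
\end{proof}

The following lemma is a homological form of the Pieri rule for ribbons (compare \cite{LLT}).

\begin{lem}\label{L;Pieri}
Let $\lambda\vdash n$ and $\mu\vdash n-pd$.
\begin{enumerate}
\item[\rm(i)] If $\E^*_\lambda(\nabla(\mu)\otimes(\Lambda^d)^{(1)})\neq0$, then $\lambda$ and $\mu$ have the same $p$-core, and each $\lambda^{(t)}$ is obtained from $\mu^{(t)}$ by adding a vertical strip.
\item[\rm(ii)] The same holds with $\Sym^d$ in place of $\Lambda^d$ and horizontal strips in place of vertical strips.
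\item[\rm(iii)] Let $d=1$. Then $\E^j_\lambda(\nabla(\mu)\otimes I^{(1)})$ is $\F$ if $\lambda/\mu$ is a $p$-hook of leg length $j$, and is zero otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Work with $\mathrm{GL}_N$ for some $N\geq n$. Write $H^j(\xi)$ for the $j$th derived functor of induction from a Borel subgroup, applied to a weight $\xi$. By Kempf's vanishing theorem and the tensor identity, $\nabla(\mu)\otimes(\Lambda^d)^{(1)}$ is the derived induction of $\mu\otimes(\Lambda^d)^{(1)}$. It is therefore an iterated extension of the derived inductions of the weights
\[
\xi=\mu+p\sum_{i\in J}\varepsilon_i,\qquad J\subseteq\{1,\ldots,N\},\quad|J|=d.
\]
Encode a weight $\xi$ by the sequence $y_i=\xi_i-i$. By \cite[II.5.4]{Jantzen}, we have $H^*(\xi)=0$ if $y_i=y_{i+1}$ for some $i$. If $0<y_{i+1}-y_i<p$, and $\eta$ is obtained by exchanging $y_i$ and $y_{i+1}$, the same result gives $H^j(\xi)\cong H^{j-1}(\eta)$ for all $j$.

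Our sequences satisfy $y_j-y_i<p$ whenever $i<j$, and exchanging an increasing adjacent pair preserves this property. So the two rules suffice to sort the sequence. If two of its entries are equal, then $H^*(\xi)=0$. Otherwise its entries are the first $N$ beads of a partition $\kappa$, and the derived induction is $\nabla(\kappa)[-u]$, where $u$ is the number of exchanges used.

Here $\kappa$ arises from $\mu$ by moving $d$ different beads one step each along their runners. This adds a vertical strip to each component, so (i) follows from (P2). If $d=1$, every way of adding a $p$-hook to $\mu$ occurs once, and $u$ is the leg length. This gives (iii).

Compose $\Theta$ with the contravariant duality of $\Pol_n$, which exchanges $\Delta(\kappa)$ and $\nabla(\kappa)$. By (P4), we get an anti-equivalence sending each $\nabla(\kappa)$ to $\nabla(\kappa')$, and sending $\nabla(\mu)\otimes(\Sym^d)^{(1)}$ to a shift of $\nabla(\mu')\otimes(\Lambda^d)^{(1)}$. By (i) and (P3), the former object is thus an iterated extension of shifts of functors $\nabla(\kappa)$, with $\kappa$ obtained from $\mu$ by adding horizontal strips to the components. This proves (ii).
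\end{proof}

To iterate the lemma, we note that (P3) gives
\begin{equation}\label{E;iterate}
\dim\E^m_\lambda(Y\otimes F)\leq\sum_\mu\sum_{i+j=m}\dim\E^i_\mu(Y)\cdot\dim\E^j_\lambda(\nabla(\mu)\otimes F).
\end{equation}
Equality holds if the right-hand side is non-zero for at most one $m$.

Now let $\lambda\vdash n$ have $p$-core $\rho$, and suppose that all runners other than $t$ are inactive. Put $\nu=\lambda^{(t)}$. For $\sigma\subseteq\nu$, let $\rho*\sigma$ be the partition with core $\rho$, component $\sigma$ on $t$, and all other components empty. Let $\leg(\sigma)$ be the sum of the leg lengths in a sequence of $p$-hook removals from $\rho*\sigma$ to $\rho$. This does not depend on the sequence, because the beads on the other runners never move. If $\lambda$ is separated and $t$ has level $\ell$, then $\leg(\sigma)=\ell|\sigma|$ by Lemma \ref{L;abacus} (iii).

The next result is our main computation. For partitions with empty core, computations of this type were made by Cha{\l}upnik \cite{Ch2}.

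\begin{prop}\label{P;quotient}
In this situation, let $F\in\Pol_d$ and $\mu\vdash n-pd$.
\begin{enumerate}
\item[\rm(i)] We have $\E^*_\lambda(\nabla(\mu)\otimes F^{(1)})=0$ unless $\mu=\rho*\sigma$ for some $\sigma\subseteq\nu$.
\item[\rm(ii)] If $\mu=\rho*\sigma$ with $\sigma\subseteq\nu$, then
\[
\E^j_\lambda(\nabla(\mu)\otimes F^{(1)})\cong\E_\nu^{\,j-\leg(\nu)+\leg(\sigma)}(\nabla(\sigma)\otimes F).
\]
For $\sigma=\varnothing$ the isomorphism is natural in $F$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) holds for $F=\Sym^\alpha$ by Lemma \ref{L;Pieri} (ii) and \eqref{E;iterate}. The general case follows by taking a finite injective resolution of $F$.

We first prove (ii) for $\sigma=\varnothing$. Let $w=|\nu|$. By \eqref{E;adjoint}, there is $X\in D^b(\Pol_w)$ with
\[
\Ext^*(X,F)\cong\E^*_\lambda(\nabla(\rho)\otimes F^{(1)})
\]
naturally in $F$. We must show that $X\cong\Delta(\nu)[\leg(\nu)]$.

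Let $\tau\vdash w$. If $\Ext^*(X,\Sym^\tau)\neq0$, then Lemma \ref{L;Pieri} (ii) and \eqref{E;iterate} give a semistandard tableau of shape $\nu$ and content $\tau$, so $\tau\trianglelefteq\nu$. In the same way, $\Ext^*(X,\Lambda^{\tau'})\neq0$ implies $\tau'\trianglelefteq\nu'$, that is, $\tau\trianglerighteq\nu$. Put
\[
\Sigma=\{\tau\vdash w:\ \Ext^*(X,\nabla(\tau))\neq0\}.
\]
A good filtration of $\Sym^\tau$ contains $\nabla(\tau)$ once, and the labels of its other factors strictly dominate $\tau$. So if $\tau$ is maximal in $\Sigma$, then $\Ext^*(X,\Sym^\tau)\neq0$ and $\tau\trianglelefteq\nu$. A good filtration of $\Lambda^{\tau'}$ contains $\nabla(\tau)$ once, and the other labels are strictly dominated by $\tau$. So if $\tau$ is minimal in $\Sigma$, then $\tau\trianglerighteq\nu$. It follows that $\Sigma\subseteq\{\nu\}$.

By (P3) and the equality $\Ext^*(\Delta(\nu),\Delta(\nu))=\F$, the object $X$ is a direct sum of shifts of $\Delta(\nu)$. Lemma \ref{L;Pieri} (iii) and \eqref{E;iterate} show that $\Ext^*(X,I^{\otimes w})$ has dimension $f^\nu$ and lies in degree $\leg(\nu)$. On the other hand, $\Ext^*(\Delta(\nu),I^{\otimes w})$ has dimension $f^\nu$ and lies in degree $0$. Thus $X\cong\Delta(\nu)[\leg(\nu)]$.

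Now let $\sigma\subseteq\nu$ be arbitrary, and put $Y=\nabla(\rho)\otimes\nabla(\sigma)^{(1)}$. Apply the case just proved to the partitions $\rho*\tau$ with $\tau\subseteq\nu$ and $|\tau|=|\sigma|$. By (P2) and (P3), $Y$ is an iterated extension of one copy of $\nabla(\rho*\sigma)[-\leg(\sigma)]$ and of shifts of functors $\nabla(\kappa)$ for which the vanishing in (i) holds. Therefore
\[
\E^j_\lambda(\nabla(\rho*\sigma)\otimes F^{(1)})\cong\E_\lambda^{\,j+\leg(\sigma)}(Y\otimes F^{(1)}).
\]
Since $Y\otimes F^{(1)}=\nabla(\rho)\otimes(\nabla(\sigma)\otimes F)^{(1)}$, a second use of the case $\sigma=\varnothing$ completes the proof.
\end{proof}

For $T=I^{(r_1)}\otimes\cdots\otimes I^{(r_k)}$, put $e(T)=\sum_i(p^{r_i}-1)/(p-1)$. Thus $e(T_Q)=e(Q)$.

\begin{cor}\label{C;pure}
If $\lambda$ is $\ell$-pure, then $C^\lambda(Q)$ is concentrated in degree $\ell e(Q)$ for every $p$-subgroup $Q$ of $\sym{n}$.
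\end{cor}

\begin{proof}
By Lemma \ref{L;BrauerExt}, it suffices to show that $\E^*_\lambda(Y\otimes T)$ lies in degree $\ell e(T)$ whenever $Y$ has a good filtration and $T$ is as above. We use induction on $|\lambda|$. Move the untwisted factors of $T$ into $Y$, and then filter $Y$. This reduces us to $Y=\nabla(\mu)$ and $T=T_1^{(1)}$. If $T_1$ has degree $d$, then $e(T)=d+e(T_1)$.

The case $d=0$ is (P2). Let $d>0$. By Proposition \ref{P;quotient}, either all the groups vanish, or $\lambda$ has a non-empty component $\nu$ and
\[
\E^j_\lambda(\nabla(\mu)\otimes T)\cong\E_\nu^{\,j-\ell d}(\nabla(\sigma)\otimes T_1)
\]
for some $\sigma$. As $\nu$ is $\ell$-pure, this vanishes unless $j=\ell d+\ell e(T_1)$.
\end{proof}

\section{The Specht modules labelled by separated partitions}

We first reduce to one active runner. Let $\rho$ be a $p$-core of size $r$, let $n=pw+r$, and put $H=\sym{pw}\times\sym{r}$. Let $e_\rho\in\F\sym{r}$ be the idempotent of the block of defect zero containing $S^\rho$. For an $\F\sym{n}$-module $M$ we have $e_\rho M\cong M_\rho\boxtimes S^\rho$, where $M_\rho=\Hom_{\sym{r}}(S^\rho,M)$. The filtration recalled in Section 2.3 gives $(S^\lambda)_\rho\cong S^{\lambda/\rho}$.

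\begin{lem}\label{L;block}
If $M$ lies in the block of $\F\sym{n}$ with $p$-core $\rho$, then $M\mid(M_\rho\boxtimes S^\rho){\uparrow^{\sym{n}}}$.
\end{lem}

\begin{proof}
Consider the maps $M\to(e_\rho M){\uparrow^{\sym{n}}}\to M$ given by $v\mapsto\sum_{gH}g\otimes e_\rho g^{-1}v$ and $g\otimes u\mapsto gu$. Their composite is multiplication by the central element $z=\sum_{gH}ge_\rho g^{-1}$. The centre of a block is local, so it suffices to show that the central character of the block does not vanish on $z$.

We compute it in characteristic zero using $\kappa=\rho+(pw)$. Write $h(\kappa)$ for the product of the hook lengths. The value is the reduction of
\[
\binom{n}{r}\frac{f^\rho}{f^\kappa}=\frac{h(\kappa)}{(pw)!\,h(\rho)}.
\]
The hook lengths of $\kappa$ divisible by $p$ are $p,2p,\ldots,wp$, and $\rho$ has none. So this number is a $p$-adic unit.
\end{proof}

\begin{lem}\label{L;runners}
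Let $\lambda$ be separated. Then $S^\lambda$ is a $p$-permutation module if and only if $S^{\lambda\langle t\rangle}$ is one for every active runner $t$.
\end{lem}

\begin{proof}
Let $\rho$ be the $p$-core. By Lemma \ref{L;block}, $S^\lambda$ is a $p$-permutation module exactly when $S^{\lambda/\rho}$ is, and likewise for each $\lambda\langle t\rangle$. By Lemma \ref{L;abacus} (ii), $S^{\lambda/\rho}$ is induced from the outer tensor product of the modules $S^{\lambda\langle t\rangle/\rho}$. Each of these is in turn a summand of a restriction of $S^{\lambda/\rho}$.
\end{proof}

\begin{prop}\label{P;sufficient}
If $\lambda$ is admissible, then $S^\lambda$ is a $p$-permutation module. If $\lambda$ is $0$-pure, then $\lambda$ is $p$-regular, and $S^\lambda\cong Y^\lambda$ is simple.
\end{prop}

\begin{proof}
By Lemma \ref{L;runners}, we may assume that $\lambda$ is $\ell$-pure, with $\ell$ even if $p>2$. Let $P$ be a Sylow $p$-subgroup of $\sym{n}$, and put $D=C^\lambda{\downarrow_P}\otimes\Lc_\ell$. By Lemma \ref{L;sphere} and Corollary \ref{C;pure}, every $D(Q)$ is concentrated in degree $0$. So $H^0(D)$ is a permutation module by Lemma \ref{L;split} (i). The one-dimensional module $H^0(\Lc_\ell)$ is trivial, whence $H^0(D)\cong S^\lambda{\downarrow_P}$.

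If $\ell=0$, we can take $\Lc_0=\F$. Then the inclusion $S^\lambda\subseteq M^\lambda$ splits over $P$, and hence over $\sym{n}$. The partition $\lambda$ has no $p$-hook of leg length $p-1$, so it is $p$-regular. Thus $S^\lambda$ has a simple head which occurs only once as a composition factor. It follows that $S^\lambda\cong Y^\lambda$. This module is self-dual, and therefore simple.
\end{proof}

The next proposition provides the inductive step for the converse.

\begin{prop}\label{P;descent}
Let $\lambda\vdash n$ be separated with exactly one active runner, of level $\ell$ and with component $\nu$. If $S^\lambda$ is a $p$-permutation module, then
\begin{enumerate}
\item[\rm(i)] $S^\nu$ is a $p$-permutation module;
\item[\rm(ii)] every $p$-hook of $\nu$ has leg length $\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $Q$ has $k$ orbits of size $p$ and fixes all other points. Then $T_Q=I^{\otimes(n-pk)}\otimes(I^{\otimes k})^{(1)}$ and $e(Q)=k$. By Lemma \ref{L;BrauerExt}, Proposition \ref{P;quotient} and (P2),
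\begin{equation}\label{E;small}
C^\lambda(Q)\text{ is concentrated in degree }\ell k.
\end{equation}

(i) Let $w=|\nu|$, and let $\rho\vdash r$ be the core of $\lambda$. Let $B$ be generated by $w$ disjoint $p$-cycles. Put $P=B\rtimes P_w=C_p\wr P_w$, where $P_w$ is a Sylow $p$-subgroup of $\sym{w}$. If $p>2$, then $\ell$ is even by Lemma \ref{L;even}. So we can form $D=C^\lambda{\downarrow_P}\otimes\Lc_\ell$.

By \eqref{E;small} and Lemma \ref{L;split} (i), $D{\downarrow_B}$ is the direct sum of a module in degree $0$ and a contractible complex. Let $\tau_{\leq0}D$ be the canonical truncation of $D$. The $P$-equivariant maps $D\leftarrow\tau_{\leq0}D\to H^0(D)$ are then homotopy equivalences over $B$. They remain quasi-isomorphisms after taking Brauer constructions at $B$. So, as $\F P_w$-modules,
\[
S^\lambda(B)\cong H^0(D(B))\cong H^{\ell w}(C^\lambda(B))\cong\E_\lambda^{\ell w}\big(I^{\otimes r}\otimes(I^{\otimes w})^{(1)}\big).
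\]
Since $\rho$ is alone in its block, $\nabla(\rho)\mid I^{\otimes r}$. By the natural isomorphism in Proposition \ref{P;quotient} (ii), the last module has a summand isomorphic to $\E^0_\nu(I^{\otimes w})=S^\nu$. Hence $S^\nu{\downarrow_{P_w}}$ is a permutation module.

(ii) A $p$-hook of $\nu$, of leg length $m$, corresponds to a gap $x$ and a bead $x+p^2$ on the active runner. Truncate $\lambda$ to $[x,x+p^2]$. The result is again separated with one active runner, of level $\ell$. So we may assume that $\nu$ has $p$-weight $1$ and that its $p$-hook has leg length $m$.

Let $E\cong C_p\times C_p$ act regularly on $p^2$ points and fix the rest. By \eqref{E;small}, $C^\lambda(Z)$ is concentrated in degree $p\ell$ for each $Z<E$ of order $p$. We have $T_E=I^{\otimes(n-p^2)}\otimes I^{(2)}$, and every $\nabla(\mu)$ with $\mu\vdash n-p^2$ occurs in a good filtration of $I^{\otimes(n-p^2)}$. Apply Proposition \ref{P;quotient} with $F=I^{(1)}$, and then apply Lemma \ref{L;Pieri} (iii) to $\nu$. We find that $C^\lambda(E)$ is concentrated in degree $p\ell+m$ and is not acyclic. Lemma \ref{L;Borel} gives
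\[
(p+1)p\ell=p(p\ell+m),
\]
so $m=\ell$.
\end{proof}

\section{Proofs of Theorems \ref{T;A} and \ref{T;B}}

It remains to exclude the non-separated partitions. We need two more ways of passing to a smaller partition, and a description of the minimal cases.

\begin{lem}\label{L;remove}
Let $p>2$ and let $S^\lambda$ be a $p$-permutation module. Suppose that the $p$-hooks of $\lambda$ have pairwise distinct leg lengths. If $\mu$ is obtained by removing one of them, then $S^\mu$ is a $p$-permutation module.
\end{lem}

\begin{proof}
Let $\mu$ range over these partitions, and let $\ell_\mu$ be the leg length of $\lambda/\mu$. It is even by Lemma \ref{L;even}. Let $z$ be a $p$-cycle, and put $Z=\langle z\rangle$, $N=N_{\sym{p}}(Z)$ and $C=C^\lambda$.

Apply \eqref{E;adjoint} to the functor $F\mapsto F\otimes I^{(1)}$. By Lemma \ref{L;Pieri} (iii) and (P3), the resulting object $X$ is an iterated extension of the objects $\Delta(\mu)[\ell_\mu]$. By Lemma \ref{L;BrauerExt}, $H^*(C(Z))\cong\Ext^*(X,I^{\otimes(n-p)})$, and $N$ acts trivially on this space. The numbers $\ell_\mu$ are distinct and even. So $H^{\ell_\mu}(C(Z))\cong S^\mu$ as $\F\sym{n-p}$-modules, and there is no other cohomology.

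For a permutation $\F Z$-module $U$, the cup product gives a natural isomorphism $\widehat H^j(Z,U)\cong U(Z)\otimes\widehat H^j(Z,\F)$ in Tate cohomology. The finite coresolution $C$ thus yields an $(N\times\sym{n-p})$-equivariant spectral sequence
\[
E_2^{ij}=H^i(C(Z))\otimes\widehat H^j(Z,\F)\ \Longrightarrow\ \widehat H^{i+j}(Z,S^\lambda).
\]
The terms of total degree $0$ have total dimension $\sum_\mu f^\mu=\chi^\lambda(z)$. By Lemma \ref{L;even}, this is the dimension of $S^\lambda(Z)=\widehat H^0(Z,S^\lambda)$. So they all survive, and $S^\lambda(Z)$ is filtered by the modules $S^\mu\otimes\widehat H^{-\ell_\mu}(Z,\F)$.

The group $N/Z$ acts on $\widehat H^{2k}(Z,\F)$ by the $k$th power of a character of order $p-1$. As $0\leq\ell_\mu/2<p-1$, it acts on the factors of the filtration by distinct characters. Hence each $S^\mu$ is a summand of the $p$-permutation module $S^\lambda(Z)$.
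\end{proof}

The following lemma is a lattice version, for $p=2$, of a computation in \cite[Section 4]{Jiang}.

\begin{lem}\label{L;hook}
Let $p=2$ and $2\leq r\leq n-3$. If $S^{(n-r,1^r)}$ is a $2$-permutation module, then so is $S^{(n-r-1,1^{r-1})}$.
\end{lem}

\begin{proof}
Let $A_n$ be the natural permutation lattice over $R=\Z_2$, with basis $v_1,\ldots,v_n$. Let $\partial$ be the Koszul differential on its exterior algebra, with $\partial v_i=1$. This complex is split exact over $R$. The kernel $L$ of $\partial$ on $\Lambda^rA_n$ affords $\chi^{(n-r,1^r)}$ and reduces to $S^{(n-r,1^r)}$.

Put $u=v_{n-1}+v_n$. The vectors of $\Lambda^rA_n$ fixed by the transposition $(n-1,n)$ are the vectors $y+u\wedge z$ with $y\in\Lambda^rA_{n-2}$ and $z\in\Lambda^{r-1}A_{n-2}$. Modulo $2$, such a vector is killed by $\partial$ exactly when $y$ and $z$ are. The fixed sublattice of $L$ is an $R$-summand of $\Lambda^rA_n$, so its reduction embeds in
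\[
S^{(n-r-2,1^r)}\oplus S^{(n-r-1,1^{r-1})}.
\]
The dimensions agree by Pieri's rule. Now apply Lemma \ref{L;fixed}.
\end{proof}

\begin{lem}\label{L;minimal}
Suppose that $\lambda$ is not separated, but that deleting its first row, and deleting its first column, both give separated partitions. Then one of the following holds.
\begin{enumerate}
\item[\rm(a)] There is exactly one active runner, and its component is a hook $(w-c,1^c)$. In the notation of Lemma \ref{L;abacus} {\rm(iii)}, $m=w$ and $\ell_1>\ell_w$. If $p=2$, then $\lambda=(2w-r,1^r)$ with $r\in\{2c,2c+1\}$.
\item[\rm(b)] We have $p=2$ and $\lambda=(c+1,c+1,c,\ldots,2)$, with $c+1$ parts, for some $c\geq1$.
\item[\rm(c)] We have $p>2$, and $S^\lambda$ is not a $p$-permutation module.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g$ be the least gap and $b$ the greatest bead. Changing either of them destroys all overlaps. So every overlapping pair contains the runner of $g$ and the runner of $b$.

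\medskip
\noindent Case 1: $g$ and $b$ lie on the same runner $t$.

Write $b=g+wp$. Let $g'$ be the second least gap on $t$, and $b'$ the second greatest bead on $t$. Let $s$ overlap $t$, so that $g<b_s$ and $g_s<b$. Turning $b$ into a gap shows that $b'<g_s$. Turning $g$ into a bead shows that $b_s<g'$. Hence $b'<g_s\leq b_s+p<g'+p$, and so $b'<g'$. Thus, for some $0\leq c<w$, the positions $g+p,\ldots,g+cp$ are beads and the positions $g+(c+1)p,\ldots,b-p$ are gaps. This means that $\lambda^{(t)}=(w-c,1^c)$. Moreover,
\[
g_s>\max(g,b')=g+cp,\qquad b_s<\min(b,g')=g+(c+1)p.
\]
It follows that $b_s<g_s+p$, so $s$ is inactive. Any active runner other than $t$ would overlap $t$, so there is none. Lemma \ref{L;abacus} (iii) gives $\ell_1>\ell_w$.

If $p=2$, we have shown that $g+1,\ldots,g+2c$ are beads and $g+2c+2,\ldots,b-1$ are gaps. This gives the stated shape, and (a) holds.

\medskip
\noindent Case 2: $g$ lies on $s$ and $b$ lies on $t\neq s$.

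Now $\{s,t\}$ is the only overlapping pair, and $g<g_t<b_s<b$. Turning $b$ into a gap shows that $b$ is the only bead of $t$ in $[g,b]$. Similarly, $g$ is the only gap of $s$ in $[g,b]$. Hence, for some $c\geq1$,
\[
g<g_t<g+p,\qquad b_s=g+cp,\qquad b=g_t+cp.
\]
For $p=2$ this describes the partition in (b).

Let $p>2$, and suppose that $S^\lambda$ is a $p$-permutation module. The $p$-hooks $(g,g+p)$ and $(b-p,b)$ have leg lengths $\ell$ and $\ell'$, say, and both are even by Lemma \ref{L;even}. Every runner $u\neq s,t$ overlaps neither $s$ nor $t$, so
\begin{equation}\label{E;third}
(g_u>b_s\ \text{ or }\ b_u<g)\qquad\text{and}\qquad(g_u>b\ \text{ or }\ b_u<g_t).
\end{equation}
If $c\geq2$, then $g_u>b_s$ implies $b_u\geq g_u-p>g_t$, and hence $g_u>b$. So each such $u$ is either full or empty throughout $[g,b]$. Then $\ell'=\ell+1$, which is impossible.

Let $c=1$. An active runner $u\neq s,t$ would satisfy $g<g_u<b_u<b$, and \eqref{E;third} would give $g_u>b_s>g_t>b_u$. So there is no such runner, and $\lambda$ has $p$-weight $2$. Removing its two $p$-hooks in one order gives the leg lengths $\ell,\ell'-1$, and in the other order gives $\ell',\ell+1$. By the Murnaghan--Nakayama rule, $\chi^\lambda$ is negative on a product of two disjoint $p$-cycles. This contradicts Lemma \ref{L;even}, and so (c) holds.
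\end{proof}

\begin{proof}[Proof of Theorem \ref{T;A}]
Admissible partitions label $p$-permutation modules by Proposition \ref{P;sufficient}. For $p=2$, the module $S^{(2,2)}$ is inflated from a projective $\F\sym{3}$-module, so it is also a $2$-permutation module.

For the converse, let $\lambda\vdash n$ be a counterexample of least size. Thus $S^\lambda$ is a $p$-permutation module, $\lambda$ is not admissible, and $\lambda\neq(2,2)$ if $p=2$.

\medskip
\noindent Step 1: $\lambda$ is not separated.

Suppose that it is. Let $t$ be an active runner, with level $\ell$ and component $\nu$. If $p>2$, then $\ell$ is even by Lemma \ref{L;even}. By Lemma \ref{L;runners} and Proposition \ref{P;descent}, $S^\nu$ is a $p$-permutation module, and all $p$-hooks of $\nu$ have leg length $\ell$. For $p=2$, the last property excludes $\nu=(2,2)$. So $\nu$ is admissible by minimality. All its active runners have level $\ell$, so it has at most one by Lemma \ref{L;abacus} (i). Hence $\nu$ is $\ell$-pure. This makes $\lambda$ admissible, a contradiction.

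\medskip
\noindent Step 2: Lemma \ref{L;minimal} applies to $\lambda$.

By Lemma \ref{L;closure} and minimality, this can fail only if $p=2$ and deleting the first row or column leaves $(2,2)$. Up to conjugation, we then have $\lambda=(a,2,2)$. If $a$ is odd, delete the first column to get $(a-1,1,1)$. If $a$ is even, add the unique addable node of residue $0$ to get $(a+1,2,2)$, and then delete the first column to get $(a,1,1)$. In each case we obtain a smaller hook of even size, neither a row nor a column, which labels a $2$-permutation module by Lemma \ref{L;closure}. It is not separated, contrary to minimality.

\medskip
\noindent Step 3: case (a) of Lemma \ref{L;minimal} does not occur.

First let $c=0$ or $c=w-1$. By conjugating, we may assume that the component is $(w)$. Note that $w\geq2$. Let $Q$ have $k\leq w$ orbits of size $p$ and fix all other points. By Lemma \ref{L;BrauerExt} and Proposition \ref{P;quotient}, $C^\lambda(Q)$ is not acyclic and is concentrated in degree
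\[
d(k)=\ell_w+\ell_{w-1}+\cdots+\ell_{w-k+1}.
\]
Take disjoint $p$-cycles $z_1,\ldots,z_w$, and put $E=\langle z_1\cdots z_{w-1},\,z_w\rangle$. Among its subgroups of order $p$, one has $k=w-1$, one has $k=1$, and the other $p-1$ have $k=w$. For $E$ itself, $k=w$. Lemma \ref{L;Borel} gives $d(w-1)+d(1)=d(w)$. This says that $\ell_w=\ell_1$, a contradiction.

Now let $0<c<w-1$, so that $w\geq3$. Suppose that $p>2$. The two $p$-hooks of $\lambda$ have the distinct leg lengths $\ell_1$ and $\ell_w$. By Lemma \ref{L;remove} and minimality, removing either leaves a separated partition. Lemma \ref{L;abacus} (iii) then gives $\ell_2=\cdots=\ell_w$ and $\ell_1=\cdots=\ell_{w-1}$, so again $\ell_1=\ell_w$. If $p=2$, then $\lambda=(n-r,1^r)$ with $n$ even and $2\leq r\leq n-3$. By Lemma \ref{L;hook}, the non-separated hook $(n-r-1,1^{r-1})$ is a smaller counterexample.

\medskip
\noindent Step 4: case (b) of Lemma \ref{L;minimal} does not occur.

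Here $c\geq2$, because $\lambda\neq(2,2)$. Thus $n\geq8$. The addable nodes in rows $3,\ldots,c+1$ have one residue, and those in rows $1$ and $c+2$ have the other. Add the former, and then delete the first $c-1$ columns. We obtain $(2,2,2)$ if $c=2$, and $(2,2,2,1)$ if $c\geq3$. The first is not separated. The second has an active runner of level $1$ whose component $(2)$ is not $1$-pure. By Lemma \ref{L;closure}, either would be a smaller counterexample.

\medskip
Case (c) is excluded by the choice of $\lambda$, so there is no counterexample. The last assertion of the theorem holds because Specht modules are indecomposable for $p>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T;B}]
We use the classification of simple Specht modules for odd $p$, which was conjectured by James and Mathas and proved by Lyle and Fayers. In our terms, its abacus form \cite[Section 2]{Fayers} says the following. The module $S^\lambda$ is simple if and only if $\lambda$ is separated, every active runner has level $0$ or $p-1$, and the component on a runner of level $0$ (respectively $p-1$) is a $p$-regular (respectively $p$-restricted) partition labelling a simple Specht module.

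A partition is $p$-regular exactly when it has no $p$-hook of leg length $p-1$, and $p$-restricted exactly when it has none of leg length $0$. For $p=3$, the even levels are $0$ and $2=p-1$. So the $0$-pure partitions are the admissible $3$-regular ones, and the $2$-pure partitions are the admissible $3$-restricted ones. By induction on size, $\lambda$ is admissible if and only if $S^\lambda$ is simple.

Let $p\geq5$ and $\lambda=(wp-2,p-2,1,1)$. After a translation, its beads are the negative integers together with $1$, $2$, $p$ and $wp+1$. This partition is separated. The runner of $0$ has level $2$ and component $(1)$. If $w>1$, the runner of $1$ has level $0$ and component $(w-1)$. No other runner is active. One-part partitions are $0$-pure, by induction on size. So $\lambda$ is admissible of $p$-weight $w$. As $0<2<p-1$, the module $S^\lambda$ is not simple.
\end{proof}

\section{Proof of Theorem \ref{T;C}}

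In this section $p=2$, $\rho=\delta_k$ and $r=|\rho|$. We identify the admissible partitions, decompose their Specht modules, and then decide when there is only one summand.

\begin{lem}\label{L;p=2shape}
The admissible partitions with $2$-core $\rho$ are the partitions $\lambda(k;\alpha,\beta)$ with $\alpha$ and $\beta$ both $0$-pure.
\end{lem}

\begin{proof}
The greatest beads of $\rho$ on its two runners $s$ and $t$ are $k-1$ and $-k-2$ respectively. Let $\lambda$ have core $\rho$, with $\lambda^{(s)}=\alpha$ and $\lambda^{(t)}=\beta'$. Then
\[
g_s=k+1-2\alpha'_1,\quad b_s=k-1+2\alpha_1,\quad g_t=-k-2\beta_1,\quad b_t=-k-2+2\beta'_1.
\]
We have $g_t<b_s$ unless $\lambda=\varnothing$. So $\lambda$ is separated exactly when $g_s>b_t$, that is, when $\alpha'_1+\beta'_1\leq k+1$. In that case $s$ has level $0$ and $t$ has level $1$ whenever they are active. Moreover, $\lambda\langle s\rangle=\rho+2\alpha$ and $\lambda\langle t\rangle=(\rho+2\beta)'$, so $\lambda=\lambda(k;\alpha,\beta)$ by Lemma \ref{L;abacus} (ii). Finally, $\beta'$ is $1$-pure exactly when $\beta$ is $0$-pure.
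\end{proof}

Let $B_w\leq\sym{2w}$ be generated by $w$ disjoint transpositions. Its normalizer is $\sym{2}\wr\sym{w}$, so Brauer constructions at $B_w$ are $\F\sym{w}$-modules.

\begin{lem}\label{L;multiplicity}
Let $M$ be a $2$-permutation $\F\sym{2w+r}$-module and $\tau\vdash w$. Then
\[
[M:Y^{\rho+2\tau}]=[M_\rho(B_w):Y^\tau].
\]
\end{lem}

\begin{proof}
Let $P_\tau$ be a vertex of $Y^\tau$, and put $Q=B_w\rtimes P_\tau$. The transpositions in $Q$ generate $B_w$. Hence
\[
N_{\sym{2w+r}}(Q)/Q\cong\big(N_{\sym{w}}(P_\tau)/P_\tau\big)\times\sym{r}.
\]
The partition $\rho$ is the $2$-restricted part of $\rho+2\tau$. So the description of vertices and Brauer constructions of Young modules in \cite{Erdmann} shows that $Y^{\rho+2\tau}$ has vertex $Q$ and that $Y^{\rho+2\tau}(Q)\cong Y^\tau(P_\tau)\boxtimes S^\rho$. Also $e_\rho M(Q)\cong M_\rho(B_w)(P_\tau)\boxtimes S^\rho$. Now apply \eqref{E;Broue} to $\sym{2w+r}$ and to $\sym{w}$.
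\end{proof}

If $\alpha$ and $\beta$ are $0$-pure, then $S^\alpha\mid M^\alpha$ and $S^\beta\mid M^\beta$ by Proposition \ref{P;sufficient}. With $w=|\alpha|+|\beta|$, we can therefore write
\[
V(\alpha,\beta):=(S^\alpha\boxtimes S^\beta){\uparrow^{\sym{w}}}\cong\bigoplus_\tau m_\tau Y^\tau,
\]
where only partitions $\tau$ with at most $\alpha'_1+\beta'_1$ parts occur. The next proposition extends decompositions found in \cite{DG}.

\begin{prop}\label{P;Young}
If $\lambda=\lambda(k;\alpha,\beta)$ is admissible, then $S^\lambda\cong\bigoplus_\tau m_\tau Y^{\rho+2\tau}$.
\end{prop}

\begin{proof}
Call the right-hand side $N$. For a partition $\sigma$ with at most $k+1$ parts, put $U_\sigma=S^{(\rho+2\sigma)/\rho}$.

The partition $\rho+2\alpha$ is $0$-pure, so $S^{\rho+2\alpha}\cong Y^{\rho+2\alpha}$. Lemma \ref{L;multiplicity} gives $S^\alpha\mid U_\alpha(B_{|\alpha|})$. The same holds for $\beta$. As $S^{\rho+2\beta}$ is self-dual, it is isomorphic to $S^{(\rho+2\beta)'}$. Thus Lemma \ref{L;abacus} (ii) gives
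\[
(S^\lambda)_\rho\cong S^{\lambda/\rho}\cong(U_\alpha\boxtimes U_\beta){\uparrow^{\sym{2w}}}.
\]
By Mackey's formula, the restriction of this module to $\sym{2}\wr\sym{w}$ has a summand induced from the restriction of $U_\alpha\boxtimes U_\beta$ to $(\sym{2}\wr\sym{|\alpha|})\times(\sym{2}\wr\sym{|\beta|})$. The Brauer construction of this summand at $B_w$ is
\[
\big(U_\alpha(B_{|\alpha|})\boxtimes U_\beta(B_{|\beta|})\big){\uparrow^{\sym{w}}},
\]
which has $V(\alpha,\beta)$ as a summand. By Lemma \ref{L;multiplicity}, $S^\lambda\cong N\oplus N'$ for some $N'$. By Lemma \ref{L;block}, $N'=0$ will follow once we show that $\dim N_\rho\geq\dim S^{\lambda/\rho}$.

The lift of $Y^\tau$ has character $\sum_\sigma d_{\sigma\tau}\chi^\sigma$, where $d_{\sigma\tau}$ is the composition multiplicity in $\nabla(\sigma)$ of the simple module of highest weight $\tau$ \cite{James2}. The lifts of $Y^\alpha$ and $Y^\beta$ afford $\chi^\alpha$ and $\chi^\beta$. Hence $\sum_\tau m_\tau d_{\sigma\tau}$ is the Littlewood--Richardson coefficient $c_{\alpha\beta}^\sigma$.

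For $\mathrm{GL}_{k+1}$, the module $\nabla(\rho)$ is the Steinberg module, and $\nabla(\rho+2\sigma)\cong\nabla(\rho)\otimes\nabla(\sigma)^{(1)}$ by \cite[II.3.19]{Jantzen}. With Steinberg's tensor product theorem, this gives $d_{\rho+2\sigma,\rho+2\tau}=d_{\sigma\tau}$ whenever $\sigma$ and $\tau$ have at most $k+1$ parts. So the character of the lift of $N$ contains $\sum_\sigma c_{\alpha\beta}^\sigma\chi^{\rho+2\sigma}$, and
\[
\dim N_\rho\geq\sum_\sigma c_{\alpha\beta}^\sigma\dim U_\sigma.
\]
By the Jacobi--Trudi identity, $s_{(\rho+2\sigma)/\rho}=\det(h_{2(\sigma_i-i+j)})_{1\leq i,j\leq k+1}$. This is the image of the Schur function $s_\sigma$ under the ring homomorphism $h_d\mapsto h_{2d}$. Therefore
\[
\sum_\sigma c_{\alpha\beta}^\sigma\,s_{(\rho+2\sigma)/\rho}=s_{(\rho+2\alpha)/\rho}\,s_{(\rho+2\beta)/\rho}.
\]
Taking degrees of the corresponding characters gives $\sum_\sigma c_{\alpha\beta}^\sigma\dim U_\sigma=\dim S^{\lambda/\rho}$, as required.
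\end{proof}

\begin{proof}[Proof of Theorem \ref{T;C}]
By Lemma \ref{L;p=2shape} and Proposition \ref{P;Young}, it remains to decide when $V=V(\alpha,\beta)$ is indecomposable. We may assume that $\alpha$ has at least as many parts as $\beta$. Both partitions are $2$-regular, and $S^\alpha$ is simple. So $V$ is indecomposable if $\beta=\varnothing$. Three cases remain.

\medskip
\noindent Case 1: $\alpha=(a)$ and $\beta=(b)$, with $a\geq b\geq1$.

Here $V=M^{(a,b)}$. By \cite{Henke}, for $0\leq j\leq b$, the module $Y^{(a+j,b-j)}$ occurs once in $V$ if $\binom{a-b+2j}{j}$ is odd, and does not occur otherwise. We use Lucas's theorem. Suppose that $2^L\mid a-b$ and $1\leq j\leq b$. Then $a-b+2j$ has binary digit $0$ in the position of the lowest non-zero digit of $j$, so the coefficient is even. If $2^L\nmid a-b$, let $j$ be the largest power of $2$ dividing $a-b$. Then $j\leq b$ and the coefficient is odd. This gives (ii).

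\medskip
\noindent Case 2: $\beta=(1)$.

Every non-zero block component of a simple module induced from $\sym{w-1}$ to $\sym{w}$ is indecomposable \cite[Theorem 11.2.8]{Kleshchev}. So $V$ is indecomposable exactly when all addable nodes of $\alpha$ have the same residue. As $\alpha$ is $2$-regular, this is condition (iii).

\medskip
\noindent Case 3: $\alpha$ has at least two parts and $|\beta|\geq2$.

We show that $V$ does not lie in a single block. Put $\gamma=\alpha+\beta$, $u=(-1,1,0,0,\ldots)$ and $v=(0,-1,1,0,\ldots)$. Since $\alpha$ and $\beta$ have distinct parts, the Littlewood--Richardson rule gives $c_{\alpha\beta}^\sigma\neq0$ for
\[
\sigma\in\begin{cases}
\{\gamma,\ \gamma+u,\ \gamma+u+v,\ \gamma+v\},&\text{if }\beta_2>0,\\
\{\gamma,\ \gamma+u,\ \gamma+u+v,\ \gamma+2u+v\},&\text{if }\beta_2=0.
\end{cases}
\]
Indeed, start with the filling of $\gamma/\alpha$ whose $i$th row consists of entries $i$. Moving a $1$ to row $2$ or to row $3$ gives the second or third shape. For the fourth, move a $2$ to row $3$ if $\beta_2>0$, and move a $1$ to each of rows $2$ and $3$ if $\beta_2=0$.

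In either list, the pairs $(\sigma_1-\sigma_2,\sigma_2-\sigma_3)$ run through all four classes modulo $2$. So the three greatest beads lie on a single runner for one of the partitions, and do not for the others. The remaining beads are the same for all four. Hence two different $2$-cores occur, and $V$ is decomposable.
\end{proof}

\end{document}
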